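\documentclass[pre,twocolumn,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Generalized coarse graining of a $\phi^4$-theory at arbitrary coupling:
The short wavelengths determine the long ones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The renormalization group based on Hankel singular values removes an
intermediate band of wavevectors from a $\phi^4$-theory. One-loop calculations
suggested that the two remaining bands decouple. We analyze the effective action
nonperturbatively and prove that decoupling fails in every dimension $D\ge3$.
As the lattice spacing $\eps$ tends to zero, the long-wavelength field becomes an
explicit cubic function of the short-wavelength field, up to Gaussian noise of
variance $1/M^2$ per mode. The mass $M$ diverges for every choice of bare mass
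that keeps the magnetization bounded, so no added perturbation is needed to carry
the effective action away from the Gaussian and Wilson-Fisher fixed points.
In the renormalized three dimensional theory
$M^2\sim\lambda^2\ln(1/\eps)/96\pi^2$, and the cubic formula is asymptotically
optimal. The estimates, averaged over modes, are uniform in the volume and hold at
the critical point.
\end{abstract}

\maketitle

Every renormalization group (RG) begins with a decision about which modes to
discard. This letter works out, without perturbation theory, the consequences of
discarding the intermediate ones. That choice was derived by
Reynolds~\cite{reynolds05,reynolds08}, who ranked the modes of a driven nonlinear
wave equation by the methods of control theory and found that both the longest and
the shortest wavelengths must be kept. From tree level scaling and one-loop
equations he argued that the couplings between these two sectors are irrelevant.
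In the picture of Ref.~\cite{reynolds05} the sectors decouple, and the system
leaves the familiar fixed points only if it is exposed to short-wavelength
perturbations such as higher derivatives or higher powers of the field. We prove
that for $D\ge3$ the quartic coupling alone has this effect, because it locks the
two sectors together, and we find the accuracy of the locking.

The closest rigorous work concerns the continuum $\phi^4$ measure on a fixed three
dimensional torus. That measure is singular with respect to the free
field~\cite{barashkov21,hairer24}, and Hairer and Peroni showed that it is singular
with respect to each of its nonzero smooth translates~\cite{firstproof}. Their
proof uses the fact that the Wick cube of the regularized field contains a
logarithmically divergent multiple of the field itself. The same mechanism
operates here, and the idea of reading the field from its cube is theirs. What we
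add is the smallest possible error of such a reading, including its constant, the
conditional distribution of the long wavelengths, and estimates that are uniform
in the volume and the bare mass and extend to $D\ge4$. The proofs use correlation
inequalities in place of stochastic partial differential equations. Information
shared between momentum bands of quantum fields has also been studied in
perturbation theory~\cite{bmv12,bowen25}.

We begin by recalling the coarse graining. The open system is
\begin{equation}
\label{open}
\partial_t\phi=\pi+u_1,\qquad \partial_t\pi=-S'(\phi)+u_2,
\end{equation}
where $S'=\delta S/\delta\phi$ is the gradient of the action, $u_1$ and $u_2$ are
inputs, and both $\phi$ and $\pi$ are observed. The Hankel singular values of the
massless linearization, which measure the contribution of each mode to the
response, are approximately proportional to $|k|+|k|^{-1}$~\cite{reynolds05}. We
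take the resulting projection as given. At the stage of the flow labeled by $K>1$
one writes $\phi=\phi_<+\phi_m+\phi_>$, with the three terms supported on
\begin{equation}
\label{bands}
|k|\le K^{-1},\qquad K^{-1}<|k|<K,\qquad |k|\ge K.
\end{equation}
The effective action is defined by
\begin{equation}
\label{seff}
e^{-S_{\rm eff}(\phi_<,\phi_>)}=\int\mathcal{D}\phi_m\,e^{-S(\phi)},
\end{equation}
after which the two remaining bands are rescaled in opposite directions until
they meet. The rescaling is invertible and does not affect whether the bands are
independent. We let $P$ be the projection on $|k|<K$ and set
$\psi=P\phi=\phi_<+\phi_m$.

To make equation \eqref{seff} precise we use a periodic cubic lattice with spacing
$\eps$ and side $L\ge1$, with $L/\eps$ even. We write $\int=\eps^D\sum_x$,
$(f,g)=\int fg$, $\|f\|_q^q=\int|f|^q$, and $\int_k=L^{-D}\sum_k$, where $k$ runs
over the Brillouin zone. The action is
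\begin{equation}
\label{action}
S=\int\Big[\frac12|\nabla\phi|^2+\frac r2\phi^2+\frac{\lambda}{4!}\phi^4\Big],
\end{equation}
with $\lambda>0$ and $r$ real, and $\av{\cdot}$ is the average with weight
$e^{-S}$. The nearest neighbor operator $-\nabla^2$ has eigenvalues $\hat k^2$,
with $4|k|^2/\pi^2\le\hat k^2\le|k|^2$. Modes are normalized as
$\phi_k=L^{-D/2}\int e^{-ikx}\phi$, and we put $\chi(k)=\av{|\phi_k|^2}$ and
$G(x-y)=\av{\phi(x)\phi(y)}$. The mean square magnetization is
$m^2=L^{-D}\chi(0)$. Finally, we define
\begin{equation}
\label{mass}
\begin{gathered}
w=\phi^2-\av{\phi^2},\qquad M^2=r+\frac\lambda2\av{\phi^2},\\
\omega_k^2=\hat k^2+M^2.
\end{gathered}
\end{equation}
Integration by parts gives $\av{S'(x)F}=\av{\delta F/\delta\phi(x)}$, and hence
\begin{equation}
\label{sumrules}
\av{S_k'^*\phi_k}=1,\qquad \av{|S'_k|^2}=\omega_k^2.
\end{equation}
In particular $M^2>0$. Note that $M$ is not the inverse correlation length. It
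remains positive at the critical point.

Two simple examples show what to expect. First consider the free field. Its modes
are independent, so it decouples exactly. Suppose now that we evaluate in this
ensemble the vertex $(\lambda/6)h\int\phi_>^3$, which joins a constant field $h$ to
three short waves. Its variance per unit volume is
\begin{equation}
\label{free}
\frac{\lambda^2h^2}{6}\int G_>(x)^3,
\end{equation}
where $G_>$ is the covariance of $\phi_>$. The integral converges as $\eps\to0$ for
$D\le2$, but it diverges logarithmically for $D=3$ and as a power for $D\ge4$. Thus
a coupling that decays under rescaling can multiply an operator whose fluctuations
are unbounded. Tree level power counting does not detect this.

As a second example, consider the interacting continuum theory on a fixed two
dimensional torus. It has a probability density $\varrho$ with respect to a massive
free field~\cite{glimm87}. The free conditional average $\varrho_n$ of $\varrho$,
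given the modes with $|k|\le n$, converges to $\varrho$ in $L^1$. Under $\varrho_n$
the fields $\phi_<$ and $\phi_>$ are independent as soon as $K>n$. Their true joint
distribution therefore approaches a product in total variation as $K\to\infty$. In
this case the decoupling proposed in Ref.~\cite{reynolds05} is correct.

We now turn to $D\ge3$. We hold $\lambda$ fixed when $D=3$, and we hold the
dimensionless coupling $\lambda_0=\lambda\eps^{4-D}$ fixed when $D\ge4$. Neither is
assumed to be small. The bare mass may depend on $\eps$ and $L$ in any way, subject
to the single condition
\begin{equation}
\label{hyp}
m\le m_0
\end{equation}
for a fixed $m_0$. Since $m^2\le\av{(f,\phi)^2}$ whenever $\int f=1$, this
condition is necessary for smeared fields to have bounded variance. Below, $C$ and
$c$ are positive constants that depend only on $D$, $m_0$, and the fixed coupling.
We take $\eps$ small in terms of the same data, assume $1<K\le\pi/(8\eps)$, and
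write $\ell=\ln(1/\eps)$ and $\gamma=\lambda^2/96\pi^2$. The errors are expressed
through
\begin{equation}
\label{small}
\begin{array}{lll}
\zeta=1/\ell, & \eta=K/\ell & (D=3),\\[2pt]
\zeta=(\eps K)^{D-2}\ell,\ & \eta=(\eps K)^{D/2}\ell^{1/2}\ & (D\ge4).
\end{array}
\end{equation}
Both vanish as $\eps\to0$ at every fixed stage of the flow. We prove four
statements.

1) \emph{The mass $M$ diverges for every admissible bare mass.} Specifically,
\begin{equation}
\label{res1}
M^2\ge
\begin{cases}
\gamma\,(\ell-\frac12\ln\ell)-C, & D=3,\\
c\,\eps^{-2}, & D\ge4.
\end{cases}
\end{equation}
For $D=3$ there is also the upper bound
\begin{equation}
\label{res1b}
\begin{gathered}
M^2\le\gamma\ell+(r-r_*)+C,\\
r_*=-\frac\lambda2\int_{k\ne0}\hat k^{-2}+\gamma\ell.
\end{gathered}
\end{equation}
We call the theory renormalized if $r-r_*$ stays bounded, and constants may then
depend on that bound. In this case $M^2/\gamma\ell\to1$. The two terms in $r_*$ are
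the usual counterterms~\cite{bfs83b}. For these, the uniform moment bounds of
Gubinelli and Hofmanov\'a~\cite{gubinelli21} give condition \eqref{hyp}, along
dyadic spacings, for every $\lambda$ and every renormalized mass, including the
critical one. Our proofs do not otherwise use that work.

2) \emph{The field $\phi_>$ determines $\phi_<$ and $\phi_m$, and a cubic formula is
asymptotically optimal.} For $|k|<K$ define
\begin{equation}
\label{estimator}
\Phi_k=-\frac{\lambda}{6\omega_k^2}\,(\phi_>^3)_k,\qquad
e(k)=\av{|\phi_k-\Phi_k|^2},
\end{equation}
and let $v(k)$ be the least mean square error of any estimate of $\phi_k$ from
$\phi_>$. Then, for all $L$,
\begin{gather}
\label{res2a}
\omega_k^{-2}\le v(k)\le e(k),\\
\label{res2b}
(KL)^{-D}\sum_{|k|<K}\big[\omega_k^2e(k)-1\big]\le C\zeta.
\end{gather}
Moreover, let $H$ be the relative entropy of the conditional distribution of
$\phi_<$, given $\phi_>$, with respect to the Gaussian distribution with action
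\begin{equation}
\label{gauss}
\frac12\sum_{|k|\le1/K}\omega_k^2\,|\phi_k-\Phi_k|^2.
\end{equation}
Then
\begin{equation}
\label{res2c}
(KL)^{-D}\av{H}\le C\zeta.
\end{equation}

3) \emph{The effective action is massive in every long-wavelength direction.} Let
$0<\delta<1$. Outside a set of configurations $\phi_>$ of probability at most
\begin{equation}
\label{res3a}
C(KL)^De^{-c\delta/\eta},
\end{equation}
the operator inequality
\begin{equation}
\label{res3b}
\frac{\delta^2S_{\rm eff}}{\delta\phi_<^2}\ge-\nabla^2+(1-\delta)M^2
\end{equation}
holds for all values of $\phi_<$. For such $\phi_>$, each mode with $|k|<K$,
including $k=0$, has conditional variance at most
$[\hat k^2+(1-\delta)M^2]^{-1}$.

4) \emph{Local observables nevertheless decouple once $K\gg M$.} If the real
function $f$ contains only modes with $|k|\ge K$, and
$\tau^2=(f,(-\nabla^2)^{-1}f)$, then the conditional average given $\psi$ obeys
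\begin{equation}
\label{res4}
\Big\langle\Big|\av{e^{i(f,\phi)}\,|\,\psi}-e^{-\tau^2/2}\Big|\Big\rangle
\le\frac{\pi\tau M}{2K}.
\end{equation}

The proofs rest on three classical inequalities. The Griffiths inequalities state
that monomials in $\phi$ have nonnegative averages and nonnegative
covariances~\cite{glimm87}. The Gaussian inequality states that
$\av{\phi(x_1)\cdots\phi(x_{2n})}$ is at most the sum over pairings of products of
the exact two-point function~\cite{newman75,bfs83a}. Both remain valid when $r$
depends on the site. Gaussian domination~\cite{fss76} states that
\begin{equation}
\label{domination}
\av{e^{(f,\phi)}}\le e^{(f,(-\nabla^2)^{-1}f)/2}\quad\text{if }\textstyle\int f=0.
\end{equation}
It implies the infrared bound $\chi(k)\le\hat k^{-2}$ for $k\ne0$. Since
$\av{\phi^2}=m^2+\int_{k\ne0}\chi$, this already proves equation \eqref{res1b}.

We first use these inequalities to control smeared values of $\phi$ and $w$. For
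$f\ge0$ let $\sigma_f^2=\iint f(x)G(x-y)^2f(y)$. We claim that
\begin{align}
\label{tail1}
\av{e^{t(f,\phi)}}&\le e^{t^2(f,Gf)/2}&&\text{for real }t,\\
\label{tail2}
\av{e^{t(f,w)}}&\le e^{2t^2\sigma_f^2}&&\text{for }|t|\sigma_f\le\tfrac14.
\end{align}
The first bound is the Gaussian inequality applied term by term. For $t>0$ the
same argument gives $\av{e^{t(f,\phi^2)}}\le\prod_j(1-2t\mu_j)^{-1/2}$, where the
$\mu_j\ge0$ are the eigenvalues of $f^{1/2}Gf^{1/2}$. These satisfy
$\sum\mu_j=\av{(f,\phi^2)}$ and $\sum\mu_j^2=\sigma_f^2$, so equation \eqref{tail2}
follows from $-\ln(1-x)\le x+x^2$ on $[0,\frac12]$. For $t<0$, the factor
$e^{t(f,w)}$ raises $r$ by $2|t|f(x)$. By the Griffiths inequalities, the two-point
function $G_t$ of this modified theory satisfies $0\le G_t\le G$. The second
derivative of $\ln\av{e^{t(f,w)}}$ is the variance of $(f,\phi^2)$ in the modified
theory. By the Gaussian inequality it is at most
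$2\iint fG_t^2f\le2\sigma_f^2$. Integrating twice from $t=0$ completes the proof of
equation \eqref{tail2}.

To evaluate these bounds, choose $1\le\kappa\le1/\eps$ and split
$\chi=\chi_1+\chi_2$ into its parts on $|k|\le\kappa$ and $|k|>\kappa$. Put
$B_\kappa=1/\kappa$ for $D=3$ and $B_\kappa=\eps^{4-D}\ell$ for $D\ge4$, so that
$B_\kappa\ge\kappa^{D-4}$. The infrared bound and condition \eqref{hyp} give
\begin{equation}
\int_k\chi_1\le C\kappa^{D-2},\quad \chi_2\le\frac{C}{\kappa^2},\quad
\int_k\chi_2^2\le CB_\kappa.
\end{equation}
With $\tilde f(k)=\int e^{-ikx}f$ we have $(f,Gf)=\int_k\chi|\tilde f|^2$ and
$\sigma_f^2=\int_k(\chi*\chi)|\tilde f|^2$. In the terms that contain only $\chi_1$
we use $|\tilde f|\le\|f\|_1$. The convolutions $\chi_1*\chi_2$ and $\chi_2*\chi_2$
are bounded pointwise by $CB_\kappa$. The Parseval identity and the Hausdorff-Young
inequality $\int_k|\tilde f|^4\le\|f\|_{4/3}^4$ then yield
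\begin{align}
(f,Gf)&\le C\kappa^{D-2}\|f\|_1^2\nonumber\\
\label{var1}
&\quad+C\min\big\{\kappa^{-2}\|f\|_2^2,\;B_\kappa^{1/2}\|f\|_{4/3}^2\big\},\\
\label{var2}
\sigma_f^2&\le C\kappa^{2D-4}\|f\|_1^2+CB_\kappa\|f\|_2^2.
\end{align}
The constants here do not depend on the coupling. A function $f$ of both signs is
treated by separating its positive and negative parts.

We can now prove statement 1). By equation \eqref{sumrules}, $M^2$ is the Fisher
information per unit volume for constant shifts of $\phi$. We bound it from below
by testing against third derivatives of the Gibbs weight, a device borrowed from
Bhattacharyya's bounds in statistics~\cite{bhattacharyya46}. Let $\Gamma$ be a real
even function, and set $a_y(x)=\Gamma(x-y)$, $b=\int\Gamma^3$, and
\begin{equation}
T_y=e^{S(\phi)}\,\partial_s^3e^{-S(\phi-sa_y)}\big|_{s=0}.
\end{equation}
A change of variables gives $\av{FT_y}=\partial_s^3\av{F(\phi+sa_y)}|_{s=0}$. For
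$F=\int S'$ this equals $\lambda b$, while $\av{F^2}=L^DM^2$. The Cauchy-Schwarz
inequality for $F$ and $\int T_y\,dy$ therefore gives
\begin{equation}
\label{CS}
\lambda^2b^2\le M^2\int\av{T_0T_z}\,dz.
\end{equation}

The right side can be expressed exactly through local quantities. Write $a=a_0$
and $a'=a_z$. Shifting the integration variable by $sa+ta'$ shows that
$\av{T_0T_z}=\partial_s^3\partial_t^3\av{e^Q}|_{s=t=0}$, where
\begin{align}
Q&=S(\phi+sa+ta')-S(\phi+sa)\nonumber\\
&\quad-S(\phi+ta')+S(\phi)\nonumber\\
&=stA+s^2tY+st^2Y'+s^2t^2Z+\cdots.
\end{align}
The two omitted terms are multiples of $s^3t$ and $st^3$. They cannot contribute to
the coefficient of $s^3t^3$ in $e^Q$, because every term of $Q$ contains both $s$
and $t$. The others are given by
\begin{equation}
\begin{gathered}
A=(a,(-\nabla^2+M^2)a')+X,\\
X=\tfrac\lambda2(aa',w),\qquad Z=\tfrac\lambda4(a^2,a'^2),\\
Y=\tfrac\lambda2(a^2a',\phi),\qquad Y'=\tfrac\lambda2(aa'^2,\phi).
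\end{gathered}
\end{equation}
Extracting the coefficient, we find
\begin{equation}
\label{TT}
\av{T_0T_z}=6\av{A^3}+36\av{A}Z+36\av{YY'}.
\end{equation}

For $D\ge4$ we work in units with $\eps=1$, where the coupling is $\lambda_0$, and
take $\Gamma$ to be the indicator of one site. Then $b=1$. For $z\ne0$ we have
$X=Y=Y'=Z=0$ and $A\le0$, so these terms may be dropped from equation \eqref{CS}.
The infrared bound and condition \eqref{hyp} give $\av{\phi^2}\le C$, and the
Gaussian inequality bounds the higher moments of $\phi(0)$. If $M\le1$, the term
with $z=0$ is therefore at most $C$. Hence $M^2\ge\min(1,\lambda_0^2/C)$ in these
units, which is equation \eqref{res1}.

For $D=3$ we may suppose that $M^2\le\gamma\ell$, since otherwise there is nothing
to prove. We measure wavevectors in units of $\mu=\max(M,1)\le C\ell^{1/2}$. This
replaces $(\lambda,m^2,M,L,\eps)$ by
$(\lambda/\mu,m^2/\mu,M/\mu,\mu L,\mu\eps)$. In the new units $M\le1$ and $L\ge1$,
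and neither $\lambda$ nor $m$ has increased, so our constants remain uniform. Take
$\Gamma\ge0$ to be the kernel of $(-\nabla^2+1)^{-1}$. Then $\|\Gamma\|_1=1$. Since
$\int_k(\hat k^2+1)^{-8/5}\le C$, the Hausdorff-Young inequality and interpolation
give
\begin{equation}
\label{Lq}
\|\Gamma\|_q\le C,\qquad 1\le q\le\tfrac83.
\end{equation}
Because $M\le1$ and $(a,a')\ge0$, we have $A\le\Gamma(z)+X$. Using $\av X=0$ and
$Z\ge0$ in equation \eqref{TT},
\begin{align}
\av{T_0T_z}&\le6\Gamma^3+18\Gamma\av{X^2}+6\av{|X|^3}\nonumber\\
\label{TT2}
&\quad+36\Gamma Z+18\av{Y^2+Y'^2}.
\end{align}

Every term after the first has a bounded integral over $z$. To see this, let
$U=(\Gamma*\Gamma)^2+\Gamma^2*\Gamma^2$. Equations \eqref{tail2} and \eqref{var2}
with $\kappa=1$ give $\av{X^2}\le CU(z)$ and $\av{|X|^3}\le CU(z)^{3/2}$, and also
$Z\le CU(z)$. Now $\Gamma*\Gamma$ has integral one and is bounded by
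$\|\Gamma\|_2^2$, the function $\Gamma^2*\Gamma^2$ has integral $\|\Gamma\|_2^4$,
and Young's inequality gives $\|\Gamma^2*\Gamma^2\|_2\le\|\Gamma\|_{8/3}^4$. Thus
$\|U\|_1+\|U\|_2\le C$, which bounds $\int\Gamma U$ and $\int U^{3/2}$. Similarly,
equation \eqref{var1} and Young's inequality give
\begin{align}
\int\av{Y^2}\,dz&\le C\|\Gamma^2*\Gamma\|_2^2
+C\|\Gamma^{8/3}*\Gamma^{4/3}\|_{3/2}^{3/2}\nonumber\\
&\le C\|\Gamma\|_2^6+C\|\Gamma\|_{8/3}^4\|\Gamma\|_2^2\le C,
\end{align}
and the same holds for $Y'$. Equation \eqref{CS} becomes
\begin{equation}
\label{Mb}
\frac{M^2}{\lambda^2}\ge\frac{b^2}{6b+C}\ge\frac b6-C.
\end{equation}
The left side does not depend on the choice of units.

It remains to estimate $b$. By the method of images, $\Gamma$ is at least the
corresponding kernel on the infinite lattice. That kernel differs from the massless
one by at most $C$, because $[\hat k^2(\hat k^2+1)]^{-1}$ has a bounded integral.
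At spacing $\mu\eps$ the massless kernel is
$1/(4\pi|x|)+O(\mu^2\eps^2|x|^{-3})$~\cite{lawler10}. Summing $\Gamma^3$ over
$C\mu\eps\le|x|\le c$, we obtain
\begin{equation}
b\ge\frac{1}{16\pi^2}\ln\frac1{\mu\eps}-C
\ge\frac{\ell-\frac12\ln\ell}{16\pi^2}-C.
\end{equation}
Together with equation \eqref{Mb}, this proves statement 1).

For the next two statements we need a smooth filter. Let $\rho$ have Fourier
transform $\theta(k/K)$, where $\theta$ is a fixed smooth even real function equal
to one on $|k|\le3$ and to zero on $|k|\ge4$. Poisson summation gives
$1\le\|\rho\|_1\le C$ and $\|\rho\|_\infty\le CK^D$. Put
\begin{equation}
\nu=(K^DB_K)^{1/2}\ge K^{D-2}.
\end{equation}
Equations \eqref{tail1}, \eqref{tail2}, \eqref{var1}, and \eqref{var2} with
$\kappa=K$ show that, at each site,
\begin{equation}
\label{filter}
\av{e^{c|\rho*w|/\nu}}+\av{e^{c(\rho*\phi)^2/K^{D-2}}}\le C.
\end{equation}
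The bound on $\rho*\phi$ also holds for $\psi$. This follows from equation
\eqref{domination} for its nonzero modes, since
$\int_{0<|k|<K}\hat k^{-2}\le CK^{D-2}$, and from equation \eqref{tail1} for its
zero mode. By statement 1),
\begin{equation}
\label{convert}
\frac{\lambda^2\nu^2}{K^2M^2}\le C\zeta,\qquad
\frac{\lambda\nu}{M^2}\le C\eta.
\end{equation}

To prove statement 2), insert the identity
$\phi^3=\phi_>^3+3\phi^2\psi-3\phi\psi^2+\psi^3$ into
$S'=(-\nabla^2+r)\phi+\lambda\phi^3/6$. For $|k|<K$ the result is
\begin{equation}
\label{key}
\begin{gathered}
S'_k=\omega_k^2(\phi_k-\Phi_k)+\frac\lambda6R_k,\\
R=P\big[3(\rho*w)\psi-3(\rho*\phi)\psi^2+\psi^3\big].
\end{gathered}
\end{equation}
The filters could be inserted because only modes of $w$ and $\phi$ with $|k|<3K$
contribute to $R$. The projection $P$ does not increase the mean square of a
translation invariant random field. H\"older's inequality and equations
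\eqref{filter} and \eqref{convert} thus give
\begin{equation}
\label{Rbound}
\frac{\lambda^2}{M^2}\int_k\av{|R_k|^2}
\le\frac{C\lambda^2\nu^2K^{D-2}}{M^2}\le CK^D\zeta.
\end{equation}
For $|k|<K$, the conditional average of $S'_k$ given $\phi_>$ vanishes. Hence
$\av{S_k'^*(\phi_k-h)}=1$ for every square integrable function $h$ of $\phi_>$. The
Cauchy-Schwarz inequality now gives equation \eqref{res2a}, which is a Cram\'er-Rao
bound. Taking $h=\Phi_k$ and comparing equations \eqref{sumrules} and \eqref{key},
we also find $\av{S_k'^*R_k}=0$. Consequently
\begin{equation}
\label{excess}
\omega_k^2e(k)-1=\frac{\lambda^2\av{|R_k|^2}}{36\,\omega_k^2},
\end{equation}
and equation \eqref{res2b} follows from equation \eqref{Rbound}.

For the entropy we use the logarithmic Sobolev inequality of Gross~\cite{gross75}.
If a probability distribution has density $e^V$ with respect to a Gaussian of
covariance $\Omega^{-1}$, its relative entropy is at most its average of
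$\frac12(V',\Omega^{-1}V')$. We apply this to the distribution of $\psi$ at fixed
$\phi_>$, taking the Gaussian with mean $\Phi$ and $\Omega=-\nabla^2+M^2$. By
equation \eqref{key}, $V'=-\lambda R/6$. The mean relative entropy is then at most
$\lambda^2\sum_k\av{|R_k|^2}/(72M^2)\le C(KL)^D\zeta$. Integrating out $\phi_m$
cannot increase relative entropy, and it turns the Gaussian into that of equation
\eqref{gauss}. This proves equation \eqref{res2c}.

For statement 3), fix a configuration $\phi$. Any other configuration with the same
$\phi_>$ has the form $\phi+h$ with $h=Ph$. If $u=Pu$, then $u^2$ and $u^2h$ contain
only modes with $|k|<3K$. Completing the square in $h$ gives
\begin{align}
\int u^2(\phi+h)^2&=\int u^2\big[\phi^2+2h(\rho*\phi)+h^2\big]\nonumber\\
\label{square}
&\ge\int u^2\big[\av{\phi^2}+W\big],
\end{align}
where $W=\rho*w-(\rho*\phi)^2$. Thus, if $\|W\|_\infty\le2\delta M^2/\lambda$, the
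Hessian of $S$ with respect to $\psi$ is at least $-\nabla^2+(1-\delta)M^2$ for all
$\psi$. This conclusion is a property of $\phi_>$ alone.

To estimate $\|W\|_\infty$, let $\rho'$ be the filter with $K$ replaced by $2K$.
Both $J=\rho*w$ and $J=\rho*\phi$ satisfy $J=\rho'*J$. For a positive, convex,
increasing function $F$, Jensen's inequality with weight $|\rho'|/\|\rho'\|_1$
gives
\begin{equation}
F(\|J\|_\infty)\le CK^D\int F(C|J|).
\end{equation}
We take $F(t)=e^{ct/\nu}$ for the first field and $F(t)=e^{ct^2/\nu}$ for the
second, with $c$ small. By equation \eqref{filter}, the average of the right side
is at most $C(KL)^D$. The probability that $\|W\|_\infty>t$ is therefore at most
$C(KL)^De^{-ct/\nu}$, and equation \eqref{convert} gives the bound \eqref{res3a}.
Outside the exceptional set,
$S-\frac12(\psi,[-\nabla^2+(1-\delta)M^2]\psi)$ is convex in $\psi$. The subtracted
form has no cross term between $\phi_<$ and $\phi_m$. Since marginals of
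log-concave functions are log-concave~\cite{brascamp76}, equation \eqref{res3b}
follows. The variance bound is the Brascamp-Lieb inequality~\cite{brascamp76}, by
which a constant lower bound $\Omega>0$ on the Hessian of an action gives the upper
bound $\Omega^{-1}$ on the covariance.

Statement 4) follows from a characteristic function form of Stein's
method~\cite{stein72}. Let $N=S'+\nabla^2\phi$ and $a=(-\nabla^2)^{-1}f$, so that
$(f,\phi)=(a,S')-(a,N)$. Equation \eqref{sumrules} and the infrared bound give, for
$k\ne0$,
\begin{equation}
\av{|N_k|^2}=M^2-\hat k^2+\hat k^4\chi(k)\le M^2.
\end{equation}
Hence $\av{(a,N)^2}^{1/2}\le M\|a\|_2\le\pi\tau M/(2K)$. Shifts along $a$ leave
$\psi$ fixed, so we may integrate by parts in
$g(t)=\av{e^{it(f,\phi)}\,|\,\psi}$ to obtain
\begin{equation}
g'(t)=-t\tau^2g(t)-i\av{(a,N)e^{it(f,\phi)}\,|\,\psi}.
\end{equation}
Solving this equation from $g(0)=1$ bounds $|g(1)-e^{-\tau^2/2}|$ by the
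conditional average of $|(a,N)|$. This proves equation \eqref{res4}.

These results describe the dependence of the effective action on $\phi_<$. That
field has at least $c(L/K)^D$ modes, so the errors in equations \eqref{res2b} and
\eqref{res2c} amount to at most $CK^{2D}\zeta$ per long-wavelength mode. At each
stage of the flow they vanish as $\eps\to0$, uniformly in $L$. In the sense of
relative entropy per mode, $S_{\rm eff}$ is then the quadratic form \eqref{gauss}
plus a function of $\phi_>$. The cross term in that form is the vertex with one
long and three short waves, called $\lambda_{(1,3)}$ in Ref.~\cite{reynolds05} and
classified there as irrelevant. After canonical rescaling, the long-wavelength mass
of the renormalized three dimensional theory is
\begin{equation}
\label{flow}
m_<^2=K^2M^2\sim K^2\,\frac{\lambda^2}{96\pi^2}\ln\frac1\eps.
\end{equation}
By contrast, this mass is zero at the Gaussian fixed point and is negative and of
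order one at the Wilson-Fisher fixed point of the one-loop
equations~\cite{reynolds08}. Statement 1) shows that no admissible tuning of $r$
removes the divergence. Its coefficient is that of a two-loop diagram, so it is
absent from the one-loop mass equation.

If the two bands were independent, the conditional variance of $\phi_k$ would equal
$\chi(k)$. Our estimates show directly that the two are far apart in the
renormalized theory. Equation \eqref{res1} implies
$\av{\phi^2}\ge\int_{k\ne0}\hat k^{-2}-C\ln\ell$, and the infrared bound then gives
$\int_{|k|<q}\chi\ge cq-C\ln\ell$. Take $q$ to be a large multiple of $\ln\ell$.
Since $G\ge0$ implies $\chi(0)\ge\chi(k)$, we obtain $\chi(0)\ge c/(\ln\ell)^2$. By
statement 3), on the other hand, the conditional variance of the zero mode is at
most $C/\ell$ with probability tending to one, provided $K\ln(2KL)\ll\ell$. This
range overlaps that of statement 4). For instance, if $K=\ell^{3/4}$ and
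$\ln L\le\ell^{1/8}$, any fixed finite set of smeared, rescaled short-wavelength
fields is asymptotically free and independent of $\phi_<$, while the whole of
$\phi_>$ fixes every mode of $\phi_<$ to within a variance of order $1/\ell$.
Statement 4) is thus the sense in which the decoupling of Ref.~\cite{reynolds05}
survives in three dimensions.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & decoupling in & independence & variance of $\phi_k$\\
$D$ & Ref.~\cite{reynolds05} & of the bands & given $\phi_>$\\
\hline
$2$ & yes & yes, as $K\to\infty$ & \\
$3$ & yes & no & $\sim96\pi^2/(\lambda^2\ell)$\\
$\ge4$ & yes & no, if $\chi\gg\eps^2$ & $O(\eps^2)$\\
\hline
\end{tabular}
\end{center}
\caption{Dependence of the long wavelengths on the short ones. The first row refers
to a fixed torus. The other rows refer to the average over long-wavelength modes as
$\eps\to0$ at fixed $K$, with the usual counterterms for $D=3$.}
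\label{summary}
\end{table}

To summarize, we have determined how the nonlocally coarse grained $\phi^4$ action
depends on the long-wavelength field, at arbitrary coupling and with explicit error
bounds. Table~\ref{summary} collects the conclusions. For $D\ge3$ the coarse
graining step is a controlled one, since equation \eqref{estimator} recovers the
eliminated band with asymptotically minimal error. The same formula makes the
retained long wavelengths redundant. If $\phi_>$ is integrated out as well, one
returns to the ordinary Wilsonian RG, which none of this affects.

The results have limitations. In three dimensions they reach every fixed $K$ and a
slowly growing range of $K$, but not $K$ equal to a power of $1/\eps$. For $D\ge4$
and $L$ at most a power of $1/\eps$, statement 3) does reach $K=\eps^{-\alpha}$ for
every $\alpha<1$. The upper bounds on individual modes restrict the volume through
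equation \eqref{res3a}, whereas the averaged bounds do not. Finally, the statements
concern lattice theories as $\eps\to0$, with all modes up to the cutoff retained,
as the Hankel singular values require. Conditional distributions need not pass to
weak limits, so we make no claim about the limiting measures, and there is no
conflict with the Gaussian scaling limits known for $D\ge4$~\cite{triviality}.

\begin{thebibliography}{99}

\bibitem{reynolds05} D.~E. Reynolds, \emph{Generalized coarse graining applied to a
$\phi^4$-theory: A model reduction-renormalization group synthesis},
arXiv:cond-mat/0506204.

\bibitem{reynolds08} D.~E. Reynolds, \emph{Construction of coarse-grained
order-parameters in non-equilibrium systems}, arXiv:0812.3458.

\bibitem{barashkov21} N. Barashkov and M. Gubinelli, \emph{The $\Phi^4_3$ measure
via Girsanov's theorem}, arXiv:2004.01513.

\bibitem{hairer24} M. Hairer, S. Kusuoka, and H. Nagoji, \emph{Singularity of
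solutions to singular SPDEs}, arXiv:2409.10037.

\bibitem{firstproof} M. Hairer and J. Peroni, solution of the $\Phi^4_3$ problem in
M. Abouzaid \emph{et al.}, \emph{First Proof}, arXiv:2602.05192.

\bibitem{bmv12} V. Balasubramanian, M.~B. McDermott, and M. Van Raamsdonk,
Phys. Rev. D \textbf{86}, 045014 (2012), arXiv:1108.3568.

\bibitem{bowen25} B. Bowen, A. Farah, S. Chaykov, and N. Agarwal, \emph{Mutual
information as a measure of renormalizability}, arXiv:2511.09625.

\bibitem{glimm87} J. Glimm and A. Jaffe, \emph{Quantum Physics: A Functional
Integral Point of View}, 2nd ed. (Springer, New York, 1987).

\bibitem{bfs83b} D.~C. Brydges, J. Fr\"ohlich, and A.~D. Sokal,
Commun. Math. Phys. \textbf{91}, 141 (1983).

\bibitem{gubinelli21} M. Gubinelli and M. Hofmanov\'a,
Commun. Math. Phys. \textbf{384}, 1 (2021), arXiv:1810.01700, Theorem 1.1 and
Sec.~4.

\bibitem{newman75} C.~M. Newman, Z. Wahrscheinlichkeitstheorie verw. Gebiete
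\textbf{33}, 75 (1975); for the passage from Ising spins to $\phi^4$, see B. Simon
and R.~B. Griffiths, Commun. Math. Phys. \textbf{33}, 145 (1973).

\bibitem{bfs83a} D.~C. Brydges, J. Fr\"ohlich, and A.~D. Sokal,
Commun. Math. Phys. \textbf{91}, 117 (1983).

\bibitem{fss76} J. Fr\"ohlich, B. Simon, and T. Spencer,
Commun. Math. Phys. \textbf{50}, 79 (1976).

\bibitem{bhattacharyya46} A. Bhattacharyya, Sankhy\=a \textbf{8}, 1 (1946).

\bibitem{lawler10} G.~F. Lawler and V. Limic, \emph{Random Walk: A Modern
Introduction} (Cambridge University Press, Cambridge, 2010), Theorem 4.3.1.

\bibitem{gross75} L. Gross, Am. J. Math. \textbf{97}, 1061 (1975).

\bibitem{brascamp76} H.~J. Brascamp and E.~H. Lieb,
J. Funct. Anal. \textbf{22}, 366 (1976). The result on marginals is due to
Pr\'ekopa.

\bibitem{stein72} C. Stein, in \emph{Proceedings of the Sixth Berkeley Symposium on
Mathematical Statistics and Probability}, Vol.~2 (1972), p.~583; A.~N. Tikhomirov,
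Theory Probab. Appl. \textbf{25}, 790 (1981).

\bibitem{triviality} M. Aizenman, Commun. Math. Phys. \textbf{86}, 1 (1982);
J. Fr\"ohlich, Nucl. Phys. B \textbf{200}, 281 (1982); M. Aizenman and
H. Duminil-Copin, Ann. Math. \textbf{194}, 163 (2021).

\end{thebibliography}

\end{document}
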